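\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Remark{\medskip\noindent{\bf Remark: }}
\def\Remarks{\medskip\noindent{\bf Remarks: }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\var}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the decomposition theorem for the
spatially homogeneous Boltzmann equation with cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mouhot and Villani proved that a solution of the spatially homogeneous
Boltzmann equation with cut-off and hard potentials is the sum of a
nonnegative part, bounded in any prescribed weighted Sobolev space, and of
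an exponentially decaying remainder. We show that a mollification of the
solution itself can serve as the smooth part. This follows from one $L^1$
estimate on finite differences. The proof is constructive, and needs no
$L^p$ theory, no iteration of the Duhamel formula and no convergence to
equilibrium. It applies to data with finite entropy and to integrable
angular kernels.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the decay of singularities for the spatially
homogeneous Boltzmann equation. We give a new proof of the central result
of the regularity theory of Mouhot and Villani, their decomposition
theorem~\cite[Theorem~5.5]{MV}. We begin by fixing the setting.

The unknown is a density $f_t(v)\ge 0$ on $\R^N$, $N\ge2$, which solves
\[
\partial_t f=Q(f,f),\qquad
Q(g,f)(v)=\int_{\R^N}\int_{\Sp}B\,
\bigl[g(v'_*)f(v')-g(v_*)f(v)\bigr]\,d\sigma\,dv_*,
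\]
where
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\,\sigma,\qquad v'_*=v+v_*-v',\qquad
\cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .
\]
The kernel is $B=\Phi(|v-v_*|)\,b(\cos\theta)$, with $\Phi$ and $b$
nonnegative Borel functions. We make two assumptions.
\begin{itemize}
\item {\bf Cut-off}:
\begin{equation}\label{eq:cut}
0<\int_{\Sp}b(\cos\theta)\,d\sigma<+\infty .
\end{equation}
\item {\bf Hard potentials}: for some $\gamma\in(0,2)$ and $K_\Phi,C_\Phi>0$,
\begin{equation}\label{eq:hard}
K_\Phi\, r^\gamma\le\Phi(r)\le C_\Phi\, r^\gamma\qquad(r\ge0).
\end{equation}
\end{itemize}

\Remark Every kernel allowed in~\cite{MV} satisfies \eqref{eq:cut} and
\eqref{eq:hard}. The further hypotheses made there (H\"older continuity of
$\Phi$, square integrability of $b$, a rate of convergence for the angular
integral) will not be used.
\medskip

Write $\jap v=(1+|v|^2)^{1/2}$, $\|g\|_{L^1_k}=\int|g|\jap v^k\,dv$ and
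$H(g)=\int g\log g\,dv$. The following facts about an initial datum
$0\le f_0\in L^1_2$ of positive mass are classical. They are also the
starting point of~\cite{MV}, and are recalled in the introduction of that
paper for the kernels treated there.
\begin{itemize}
\item {\bf Cauchy theory} (Arkeryd~\cite{Ark72}, Mischler and
Wennberg~\cite{MW}): there is a unique nonnegative solution, in the sense
that $f_t=f_0+\int_0^tQ(f_{t'},f_{t'})\,dt'$ in $L^1$, which preserves mass
and energy.
\item {\bf Entropy}~\cite{Ark72}: if $H(f_0)<+\infty$, then
$H(f_t)\le H(f_0)$ for all $t\ge0$.
\item {\bf Moments} (Desvillettes~\cite{Des}, Wennberg~\cite{Wen97},
see also~\cite{MW}): for all $k\ge0$ and $\tau>0$,
$\sup_{t\ge\tau}\|f_t\|_{L^1_k}$ is bounded explicitly in terms of
$k,\tau,N,B$ and the mass and energy of $f_0$.
\end{itemize}
From now on, ``solution'' means a nonnegative solution which preserves mass
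and energy and obeys these entropy and moment bounds. No other result on
the Boltzmann equation will be assumed.

The decomposition theorem concerns data $f_0\in L^1_2\cap L^2$. It says
that, for any $s,q\ge0$ and $\tau>0$, one can write $f_t=f^S_t+f^R_t$ for
$t\ge\tau$, where $f^S_t\ge0$ stays bounded in $H^s_q\cap L^1_2$, the
remainder $f^R_t$ decays exponentially in every $L^1_k$, and all constants
are computable. We know of two proofs of such a statement.
\begin{itemize}
\item Mouhot and Villani~\cite{MV} first establish weighted Sobolev
estimates on the gain operator, and from these the propagation of $L^2$
bounds, the appearance of $L^2$ moments and the propagation of Sobolev
norms. They then restart the equation several times from the regular term
of the Duhamel formula, at times tuned so that exponential damping beats the
exponential loss in the $L^1$ stability estimate. The scheme was adapted to
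inelastic collisions by Mischler and Mouhot~\cite{MM}.
\item Alonso, Gamba and Taskovi\'c~\cite[Theorem~5.3]{AGT} treat finite
entropy data and integrable $b$, for $\Phi(r)=r^\gamma$, $\gamma\le1$, under
the additional condition $b\ge b_0>0$. They deduce the decomposition from
exponential convergence to equilibrium, which rests on entropy production
inequalities and on the spectral theory of the linearized operator.
\end{itemize}
Related decompositions based on the Duhamel formula appear in Lu and
Mouhot~\cite{LM} and, at the level of first derivatives for polyatomic
gases, in Alonso and \v Coli\'c~\cite{AC}.

Our proof works with the given solution alone, and estimates it only in
weighted $L^1$ spaces. With $\delta_hg=g(\cdot+h)-g$, it can be summarized
as follows.
\begin{itemize}
\item Finite differences of any order satisfy
\[
\|\delta_{h_1}\cdots\delta_{h_m}f_t\|_{L^1_k}\le
C\bigl(|h_1|\cdots|h_m|+e^{-\lambda t}\bigr).
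\]
Indeed they solve a linear equation in which the collision frequency
provides a damping, while the other linear terms nearly vanish on
oscillating functions.
\item Hence, down to the scale $h=e^{-\lambda t/n}$, the solution behaves
like a function with $n$ integrable derivatives. Averaging it at this scale
produces $f_t^S$, which is automatically nonnegative.
\end{itemize}

Several ingredients are borrowed. The regularizing effect of the gain
operator is due to Lions~\cite{Lio}, and its explanation through the Radon
transform to Wennberg~\cite{Wen94}. We need only a weak form of it, without
any rate, which we prove in full from Plancherel's formula. Our bound at
large velocities is a crude version of the angle-averaged Povzner inequality
of Bobylev~\cite{Bob}. For the operator linearized at a Maxwellian,
splittings into a small and a regularizing part in weighted $L^1$ spaces
were developed by Mouhot~\cite{Mou} and by Gualdani, Mischler and
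Mouhot~\cite{GMM}; Proposition~\ref{prop:key} is a relative of these around
a rough density, in the style of the Doeblin--Fortet inequalities~\cite{DF}.
An induction based on the Leibniz rule for $Q$ is used for derivatives
in~\cite[Section~4.2]{MV}. Finally, passing from finite differences to a
smooth approximation by Steklov averages is standard in approximation
theory~\cite{DL}. What seems to be new is the above estimate on finite
differences, and the observation that it contains the decomposition theorem.
The $L^p$ and $H^s$ propagation theorems of~\cite{MV} are bypassed here, and
we do not reprove them.

Section~\ref{sec:prelim} collects two elementary bounds.
Section~\ref{sec:gain} contains the one functional inequality that we need.
In section~\ref{sec:dec} we apply it to solutions, and then state and prove
the decomposition theorem (Theorem~\ref{theo:dec}).

\section{Elementary bounds on the collision operator}\label{sec:prelim}

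For integer $n$, the norms of $W^{n,1}_k$ and $H^n_k$ are built from the
$L^1$ and $L^2$ norms of $\jap v^k\partial^\alpha g$, $|\alpha|\le n$; the
spaces $H^s_k$ are obtained by interpolation. We set $T_hg=g(\cdot+h)$, so
that $\delta_h=T_h-1$ and
\[
\|T_hg\|_{L^1_k}\le(1+|h|)^k\|g\|_{L^1_k}\qquad(k\ge0).
\]

\subsection{An upper bound}

Replacing $b$ by its even part does not change $Q(f,f)$, and a constant
factor can be moved from $b$ to $\Phi$. So we assume that $b$ is even and
that $\int b\,d\sigma=1$. Then
\[
Q(F,g)=Q^+(F,g)-g\,LF,\qquad LF(v)=\int\Phi(|v-v_*|)F(v_*)\,dv_*,
\]
and the gain operator $Q^+$ has the usual weak form
\begin{equation}\label{eq:weak}
\int Q^+(F,g)\,\varphi\,dv=\iiint B\,F(v_*)\,g(v)\,\varphi(v')\,
d\sigma\,dv_*\,dv .
\end{equation}
Exchanging $v$ and $v_*$ shows that $Q^+(F,g)=Q^+(g,F)$. Both $|v-v_*|$ and
$\jap{v'}$ are at most $\jap v\jap{v_*}$, whence
\begin{equation}\label{eq:upper}
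\|Q(F,g)\|_{L^1_k}\le2C_\Phi\,\|F\|_{L^1_{k+\gamma}}\|g\|_{L^1_{k+\gamma}}
\qquad(k\ge0).
\end{equation}

\subsection{Entropy and the collision frequency}

Let $f$ be a solution with $H(f_0)<+\infty$. From the inequality
$x\log(1/x)\le x|v|^2+e^{-|v|^2}$ we get
\begin{equation}\label{eq:ent}
\int f_t\log^+f_t\,dv\le E_0:=H(f_0)+\|f_0\|_{L^1_2}+\pi^{N/2}.
\end{equation}
The next bound is well known; we include its proof.

\begin{lemma}\label{lem:nu}
There is $\nu>0$, explicit in terms of $N,\gamma,K_\Phi$ and the mass,
energy and entropy of $f_0$, such that $Lf_t(v)\ge\nu\jap v^\gamma$ for all
$t\ge0$ and $v\in\R^N$.
\end{lemma}

\begin{proof}
Let $m_0=\int f_0$. For $A>1$, a set of volume $V$ carries at most the mass
$AV+E_0/\log A$. So there is an explicit $r>0$ such that no ball of radius
$r$ carries more than $m_0/4$. If $R^2=4\|f_0\|_{L^1_2}/m_0$, the same is
true of $\{|v_*|>R\}$. Thus $\{v_*:|v_*|\le R,\ |v-v_*|\ge r\}$ carries at
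least $m_0/2$. On this set
$\jap v\le1+R+|v-v_*|\le(1+\frac{1+R}r)|v-v_*|$, and we may take
$\nu=\frac12m_0K_\Phi(1+\frac{1+R}r)^{-\gamma}$.
\end{proof}

\section{The collision operator on finite differences}\label{sec:gain}

Throughout this section, $\F$ is a family of nonnegative Borel functions
such that, for some finite constants $E$ and $M_k$,
\begin{equation}\label{eq:family}
\forall F\in\F,\qquad\int F\log^+F\,dv\le E,\qquad
\|F\|_{L^1_k}\le M_k\quad(k\ge0).
\end{equation}
Constants may depend on $N$ and $B$, and they depend on $\F$ only through
$E$ and finitely many $M_k$.

We argue by duality. Given $F\in\F$ and a real Borel function $\varphi$ with
$|\varphi(v)|\le\jap v^k$, put
\[
\psi^+(v)=\iint B\,F(v_*)\,\varphi(v')\,d\sigma\,dv_*,\qquad
\psi^-(v)=\int\Phi(|v-v_*|)\,F(v_*)\,\varphi(v_*)\,dv_* .
\]
Let $\Psi_k$ be the set of all the functions $\psi^\pm$ obtained in this
way. They satisfy
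\begin{equation}\label{eq:psibound}
|\psi^\pm(v)|\le C_\Phi M_{k+\gamma}\jap v^{k+\gamma},
\end{equation}
and for $g\in L^1_{k+\gamma}$, by \eqref{eq:weak} and Fubini's theorem,
\begin{equation}\label{eq:dual}
\int Q^+(F,g)\,\varphi=\int g\,\psi^+,\qquad
\int(F\,Lg)\,\varphi=\int g\,\psi^-.
\end{equation}
We shall see that the elements of $\Psi_k$ are small compared with
$\jap v^{k+\gamma}$ at large velocities, and equicontinuous at bounded ones.

\subsection{Large velocities}

\begin{lemma}\label{lem:large}
For each $\var>0$ there is $k_0\ge1$ with the following property. For each
$k\ge k_0$ there is $R$ such that
\[
\forall\psi\in\Psi_k,\quad\forall\,|v|\ge R,\qquad
|\psi(v)|\le\var\jap v^{k+\gamma}.
\]
\end{lemma}

\begin{proof}
Since $|v'-v_*|=|v-v_*|\cos(\theta/2)$, we have
$\jap{v'}\le\cos(\theta/2)\jap v+2\jap{v_*}$. For $x,y\ge0$, the two cases
$y\le x/k$ and $y>x/k$ give $(x+y)^k\le3x^k+(k+1)^ky^k$. Therefore
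\[
|\psi^+(v)|\le C_\Phi\jap v^\gamma
\Bigl[3\kappa_kM_\gamma\jap v^k+(2k+2)^kM_{k+\gamma}\Bigr],\qquad
\kappa_k=\int_{\Sp}b\,\cos^k(\theta/2)\,d\sigma .
\]
The same bound holds for $\psi^-$, because
$|\psi^-(v)|\le C_\Phi M_{k+\gamma}\jap v^\gamma$. By dominated convergence,
$\kappa_k$ decreases to $0$. Choose $k_0$ so that
$3C_\Phi M_\gamma\kappa_{k_0}\le\var/2$, and then $R$ so that
$C_\Phi(2k+2)^kM_{k+\gamma}\le\var R^k/2$.
\end{proof}

\subsection{Bounded velocities}

\begin{lemma}\label{lem:equi}
For all $k\ge0$ and $R>0$, the elements of $\Psi_k$ have a common modulus of
continuity on the ball $\{|v|\le R\}$.
\end{lemma}

\begin{proof}
We rely on two observations.
\begin{itemize}
\item[(a)] Suppose that, for each $\eta>0$, a family lies within uniform
distance $\eta$ of a family with a common modulus of continuity
$\varpi_\eta$. Then it has the common modulus
$\inf_\eta(2\eta+\varpi_\eta)$.
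\item[(b)] If $W\in L^1(\R^d)$ is fixed, the functions
$y\mapsto\int W(x)U(y+x)\,dx$ with $|U|\le C$ have a common modulus of
continuity. Indeed a shift of $y$ by $h$ changes them by at most
$C\|\delta_hW\|_{L^1}$.
\end{itemize}
By (a), we are free to modify $\psi^\pm$, provided that the error can be
made arbitrarily small uniformly in $F$, $\varphi$ and $|v|\le R$. We do so
until (b) applies.

\medskip\noindent{\bf Step 1: Truncation}\smallskip

For $A>1$, remove from the integrals defining $\psi^\pm(v)$ the set $Z$ of
those $v_*$ for which $F(v_*)>A$ or $|v-v_*|\notin[1/A,A]$. By
\eqref{eq:family},
\[
\int_ZF\le\frac E{\log A}+\frac{\jap R^2M_2}{A^2}+C\,A^{1-N},
\]
which tends to $0$ as $A\to\infty$. By the Cauchy--Schwarz inequality, the
error is at most
$C_\Phi\jap R^{k+\gamma}M_{2k+2\gamma}^{1/2}(\int_ZF)^{1/2}$. So we may
assume that $F\le A$ and that $\Phi$ vanishes outside $[1/A,A]$. Since
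$|v'-v|\le|v_*-v|$, only the values of $\varphi$ on the ball of radius
$R+A$ now matter, and we may assume that $|\varphi|\le\jap{R+A}^k$
everywhere.

Now (b), with $W=\Phi(|\cdot|)$ and $U=F\varphi$, settles the case of
$\psi^-$.

\medskip\noindent{\bf Step 2: Separation of variables}\smallskip

In $\psi^+$, put $u=v_*-v$, $\bar u=u/|u|$ and
$\sigma=2(\bar u\cdot\omega)\omega-\bar u$ with $\omega\in\Sp$. This is the
usual $\omega$-representation. The vectors $\pm\omega$ give the same
$\sigma$, and on the hemisphere $\bar u\cdot\omega>0$ the map doubles the
angle with $\bar u$, so its Jacobian is
$2^{N-1}(\bar u\cdot\omega)^{N-2}$. We find
\[
\psi^+(v)=\int_{\Sp}\int_{\R^N}\Phi(|u|)\,\beta(\bar u\cdot\omega)\,
F(v+u)\,\varphi\bigl(v+(u\cdot\omega)\omega\bigr)\,du\,d\omega,
\]
where $\beta(z)=2^{N-2}|z|^{N-2}b(1-2z^2)$ satisfies
$\int\beta(\bar u\cdot\omega)\,d\omega=1$. Replacing $\beta$ by a polynomial
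$p$ produces an error at most
$C\int|\beta-p|(\bar u\cdot\omega)\,d\omega$. This integral does not depend
on $\bar u$, and can be made arbitrarily small, polynomials being dense in
$L^1$ of any finite measure on $[-1,1]$. By linearity, it is thus enough to
treat $\beta(z)=z^j$. In this case
\begin{equation}\label{eq:sep}
\psi^+(v)=\int_{\Sp}\int_{\R^N}G(u)\,\phi_\omega(u\cdot\omega)\,du\,d\omega,
\end{equation}
with
\begin{align*}
G(u)&=c(u)\,F(v+u),& c(u)&=\Phi(|u|)\,|u|^{-j},\\
\phi_\omega(r)&=a(r)\,\varphi(v+r\omega),& a(r)&=r^j\,1_{|r|\le A}.
\end{align*}
The functions $a$ and $c$ are fixed, bounded and compactly supported. Hence
$\|G\|_{L^2(\R^N)}$ and $\|\phi_\omega\|_{L^2(\R)}$ are bounded uniformly in
$F,\varphi,v,\omega$.

\medskip\noindent{\bf Step 3: Removal of high frequencies}\smallskip

We use the convention $\widehat G(\xi)=\int G(u)e^{-iu\cdot\xi}\,du$. The
integral of $G$ over the hyperplane $\{u\cdot\omega=r\}$ is a bounded,
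compactly supported function of $r$, whose Fourier transform is
$\rho\mapsto\widehat G(\rho\omega)$. Plancherel's formula on $\R$ turns
\eqref{eq:sep} into
\[
\psi^+(v)=\frac1{2\pi}\int_{\Sp}\int_\R\widehat G(\rho\omega)\,
\overline{\widehat{\phi_\omega}(\rho)}\,d\rho\,d\omega .
\]
For $\Lambda>0$, polar coordinates give
\[
\int_{\Sp}\int_{|\rho|>\Lambda}|\widehat G(\rho\omega)|^2\,d\rho\,d\omega
=2\int_{|\xi|>\Lambda}\frac{|\widehat G(\xi)|^2}{|\xi|^{N-1}}\,d\xi
\le\frac{2(2\pi)^N}{\Lambda^{N-1}}\,\|G\|_{L^2}^2 .
\]
By the Cauchy--Schwarz inequality, the frequencies $|\rho|>\Lambda$
contribute at most $C\Lambda^{-(N-1)/2}$ to $\psi^+(v)$, and we may discard
them. With $D(y)=\sin(\Lambda y)/(\pi y)$, the remaining frequencies
contribute
\begin{multline*}
\int_{\Sp}\int_\R\int_{\R^N}c(u)\,a(r)\,D(r-u\cdot\omega)\,
F(v+u)\,\varphi(v+r\omega)\,du\,dr\,d\omega\\
=\int_{\R^{2N}}W(u,x)\,F(v+u)\,\varphi(v+x)\,du\,dx,
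\end{multline*}
where we have set $x=r\omega$ and
\[
W(u,x)=c(u)\,\frac{a(|x|)+a(-|x|)}{|x|^{N-1}}\,
D\Bigl(|x|-\frac{u\cdot x}{|x|}\Bigr).
\]
The kernel $W$ does not depend on $F,\varphi,v$. It has compact support and
is bounded by $C|x|^{1-N}$, so it belongs to $L^1(\R^{2N})$. We conclude by
(b), with $U=F\otimes\varphi$ and $y=(v,v)$.
\end{proof}

\Remark No compactness argument is involved. For a given accuracy one
chooses $A$, then $p$, then $\Lambda$, and reads the admissible increment of
$v$ from the $L^1$ moduli of continuity of finitely many explicit kernels.
For a given $B$, the modulus in Lemma~\ref{lem:equi} is therefore computable
from $k$, $R$, $E$ and the moments $M_2$, $M_{2k+2\gamma}$.

\subsection{The main inequality}

\begin{proposition}\label{prop:key}
Let $\var>0$, let $k\ge k_0$ with $k_0$ as in Lemma~\ref{lem:large}, and let
$m\ge1$. There is a constant $C$ such that, for all $F\in\F$,
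$w\in L^1_{k+\gamma}$ and $h_1,\dots,h_m\in\R^N$, the function
$g=\delta_{h_1}\cdots\delta_{h_m}w$ satisfies
\[
\max\Bigl(\|Q^+(F,g)\|_{L^1_k},\ \|F\,Lg\|_{L^1_k}\Bigr)
\le\var\,\|g\|_{L^1_{k+\gamma}}+C\,|h_1|\cdots|h_m|\,\|w\|_{L^1}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:dual}, we have to bound $\int g\psi$ for $\psi\in\Psi_k$. Take
$R$ from Lemma~\ref{lem:large}, and a smooth function $0\le\zeta\le1$, equal
to $1$ for $|v|\le R$ and to $0$ for $|v|\ge R+1$. By Lemma~\ref{lem:equi}
on the ball of radius $R+2$, there is a smooth mollifier $\Theta$, supported
in the unit ball and independent of $\psi$, such that
$|\psi-\Theta*\psi|\le\var$ for $|v|\le R+1$. Set
$\chi=\zeta\,(\Theta*\psi)$. Then
\[
|\psi-\chi|\le(1-\zeta)|\psi|+\zeta\,|\psi-\Theta*\psi|
\le\var\jap v^{k+\gamma},
\]
so that $|\int g\,(\psi-\chi)|\le\var\|g\|_{L^1_{k+\gamma}}$. By
\eqref{eq:psibound}, the derivatives of order $m$ of $\chi$ are bounded
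independently of $\psi$. Hence
\[
\Bigl|\int g\,\chi\Bigr|
=\Bigl|\int w\;\delta_{-h_1}\cdots\delta_{-h_m}\chi\Bigr|
\le C\,|h_1|\cdots|h_m|\,\|w\|_{L^1}.\qedhere
\]
\end{proof}

\section{Decay of singularities via finite differences}\label{sec:dec}

In this section $f$ is a solution with $H(f_0)<+\infty$, and $\nu$ is the
constant of Lemma~\ref{lem:nu}. We fix $\tau>0$ and $\lambda\in(0,\nu)$, for
instance $\lambda=\nu/2$. Constants may depend on $N,B,\tau,\lambda$ and on
the orders of the weights and differences involved. They depend on $f_0$
only through its mass, its energy and an upper bound on $H(f_0)$.

\subsection{Finite differences of the solution}

\begin{proposition}\label{prop:diff}
For all $m\ge1$ and $k\ge0$ there is a constant $C$ such that, for all
$t\ge\tau$ and all $h_1,\dots,h_m$ in the closed unit ball of $\R^N$,
\begin{equation}\label{eq:diff}
\|\delta_{h_1}\cdots\delta_{h_m}f_t\|_{L^1_k}
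\le C\bigl(|h_1|\cdots|h_m|+e^{-\lambda t}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We proceed by induction on $m$, assuming \eqref{eq:diff} for the orders
$1,\dots,m-1$ and for all weights (for $m=1$ nothing is assumed). For
$J\subset I=\{1,\dots,m\}$, write
\[
\delta_J=\prod_{i\in J}\delta_{h_i},\qquad T_J=\prod_{i\in J}T_{h_i},\qquad
p_J=\prod_{i\in J}|h_i|\le1 .
\]
Since $Q$ commutes with translations,
$\delta_hQ(F,G)=Q(F,\delta_hG)+Q(\delta_hF,T_hG)$. Iterating this identity,
we see that $g=\delta_If$ solves
\[
\partial_tg=\sum_{J\subset I}Q\bigl(\delta_Jf,\,T_J\delta_{I\setminus J}f\bigr).
\]
We isolate the terms $J=\emptyset$ and $J=I$, and use the symmetry of $Q^+$:
\begin{equation}\label{eq:g}
\partial_tg+g\,Lf=Q^+(f,g)+Q^+(T_If,g)-(T_If)\,Lg+\Sigma .
\end{equation}
Here $\Sigma$ is the sum of the other terms, which only involve differences
of orders $1,\dots,m-1$. By \eqref{eq:upper} and the induction hypothesis
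with weight $k+\gamma$,
\[
\|\Sigma\|_{L^1_k}\le C\sum_{\emptyset\ne J\ne I}
(p_J+e^{-\lambda t})(p_{I\setminus J}+e^{-\lambda t})
\le C\,(p_I+e^{-\lambda t}).
\]

The family $\F=\{T_zf_t:\ t\ge\tau,\ |z|\le m\}$ satisfies
\eqref{eq:family}, by \eqref{eq:ent} and the moment bounds. Take
$\var=(\nu-\lambda)/6$. Since the norms increase with $k$, we may assume
that $k\ge k_0$. Proposition~\ref{prop:key} then applies, with $w=f_t$, to
each of the first three terms on the right of \eqref{eq:g}.

All the terms of \eqref{eq:g} are bounded in $L^1_k$ for $t\ge\tau$, because
all moments are. So $y(t)=\|g_t\|_{L^1_k}$ is Lipschitz, and its derivative
is obtained, for almost every $t$, by integrating $\partial_tg$ against
$\jap v^k\operatorname{sgn}g$. With Lemma~\ref{lem:nu}, this yields
\[
y'(t)\le-(\nu-3\var)\,\|g_t\|_{L^1_{k+\gamma}}+C\,(p_I+e^{-\lambda t})
\le-\mu\,y(t)+C\,(p_I+e^{-\lambda t}),
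\]
where $\mu=(\nu+\lambda)/2>\lambda$. Moreover
$y(\tau)\le C\|f_\tau\|_{L^1_k}\le C$. By Gronwall's lemma,
\[
y(t)\le Ce^{-\mu(t-\tau)}+\frac C\mu\,p_I+\frac C{\mu-\lambda}\,e^{-\lambda t},
\]
which implies \eqref{eq:diff}.
\end{proof}

\subsection{Decomposition by averaging}

\begin{theorem}\label{theo:dec}
Let $B$ satisfy \eqref{eq:cut} and \eqref{eq:hard}, and let $f$ be a
solution with initial datum $0\le f_0\in L^1_2$, $H(f_0)<+\infty$. Let
$s,q\ge0$ and $\tau>0$, and set $n=\lceil s\rceil+N$. Then for $t\ge\tau$
one can write $f_t=f^S_t+f^R_t$, with $f^S_t\ge0$ and
\[
\left\{
\begin{array}{l}
\displaystyle\sup_{t\ge\tau}\|f^S_t\|_{H^s_q\cap L^1_2}\le C,\\[4mm]
\displaystyle\forall k\ge0,\ \forall t\ge\tau,\qquad
\|f^R_t\|_{L^1_k}\le C_k\,e^{-\lambda t/n}.
\end{array}
\right.
\]
The constants are computable, and depend on $f_0$ only through its mass, its
energy and an upper bound on $H(f_0)$.
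\end{theorem}

\Remark Since $H(f_0)\le\|f_0\|_{L^2}^2$, this
contains~\cite[Theorem~5.5]{MV}, including the dependence of the constants
on the initial datum. In addition, the rate $\lambda/n$ does not depend on
$k$, $q$ or $\tau$.

\begin{proof}[Proof of Theorem~\ref{theo:dec}]
Fix $t\ge\tau$ and put $h=e^{-\lambda t/n}\le1$. Let
$\mathbf e_1,\dots,\mathbf e_N$ be the standard basis of $\R^N$, and
introduce the Steklov averages
\[
S_ig=\frac1h\int_0^hT_{r\mathbf e_i}g\,dr,\qquad P=(S_1\cdots S_N)^n .
\]
The $S_i$ commute with translations and with each other, preserve
nonnegativity, and have norm at most $2^k$ on $L^1_k$. Moreover
\begin{equation}\label{eq:stek}
\partial_iS_i=\frac1h\,\delta_{h\mathbf e_i},\qquad
1-S_i=-\frac1h\int_0^h\delta_{r\mathbf e_i}\,dr .
\end{equation}
We define
\[
f^S_t=Pf_t\ge0,\qquad f^R_t=(1-P)f_t .
\]

The moments of $f^S_t$ are bounded, because those of $f_t$ are. For
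$1\le|\alpha|\le n$, the first identity in \eqref{eq:stek} and
Proposition~\ref{prop:diff} give
\[
\|\partial^\alpha f^S_t\|_{L^1_q}
\le\frac C{h^{|\alpha|}}\,
\bigl\|\delta_{h\mathbf e_1}^{\alpha_1}\cdots
\delta_{h\mathbf e_N}^{\alpha_N}f_t\bigr\|_{L^1_q}
\le C\,\frac{h^{|\alpha|}+h^n}{h^{|\alpha|}}\le2C .
\]
So $f^S_t$ is bounded in $W^{n,1}_q$. We apply the embedding
$W^{N,1}\subset L^1\cap L^\infty\subset L^2$ to
$\jap v^q\partial^\alpha f^S_t$ for $|\alpha|\le\lceil s\rceil$, and obtain
a uniform bound in $H^{\lceil s\rceil}_q\subset H^s_q$.

Next, $1-P$ telescopes into a sum of $nN$ terms, each of which is some
$1-S_i$ multiplied by a product of averages. By the second identity in
\eqref{eq:stek} and Proposition~\ref{prop:diff} with $m=1$,
\[
\|f^R_t\|_{L^1_k}\le C\sup_{|z|\le h}\|\delta_zf_t\|_{L^1_k}
\le C\,(h+e^{-\lambda t})\le2C\,e^{-\lambda t/n}.\qedhere
\]
\end{proof}

\Remarks 1. If the smooth part is not required to be nonnegative, the rate
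can also be made independent of $s$. Take $(1-P)^nf_t$ as the remainder. By
Proposition~\ref{prop:diff} with $m=n$, its $L^1_k$ norm is at most
$C(h^n+e^{-\lambda t})=2Ce^{-\lambda t}$. The smooth part is then
$\sum_{j=0}^{n-1}(1-P)^jPf_t$, which is still bounded in $W^{n,1}_q$.
\smallskip

2. The same argument propagates smoothness uniformly in time. If
$f_\tau\in W^{n,1}_k$ for all $k$, then $y(\tau)\le Cp_I$ for $m\le n$ in
the proof of Proposition~\ref{prop:diff}, and the induction gives
\eqref{eq:diff} for $m\le n$ without the term $e^{-\lambda t}$, with
constants which now depend on these norms of $f_\tau$. Letting the
increments tend to $0$, we see that the derivatives of $f_t$ up to order $n$
are measures with uniformly bounded absolute moments. In particular $f_t$ is
bounded in each $W^{n-1,1}_k$ for $t\ge\tau$.

\end{document}
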